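\documentclass[a4paper,12pt]{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage{geometry}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{expl}{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\U}{\mathcal{U}}
\newcommand{\Hd}{\mathcal{H}^{d-1}}
\newcommand{\p}{\partial}
\newcommand{\dL}{\,\mathrm{d}}
\newcommand{\transpose}{\mathsf{T}}
\DeclareMathOperator{\dist}{dist}

\title[A short proof of weak-strong uniqueness]{A short proof of weak-strong
uniqueness for volume-preserving mean curvature flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
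We give short proofs of two theorems of Laux: regular solutions of
volume-preserving mean curvature flow admit a gradient-flow calibration, and
calibrated flows are stable and unique among distributional solutions.
Earlier constructions of the calibration solve an elliptic problem at each
time. Ours is an explicit formula in the signed distance function.
Stability then follows from one identity, in which all terms containing the
velocity of the weak solution combine into a single product.
\end{abstract}

\maketitle

\section{Introduction}

A family of closed hypersurfaces $\Sigma(t)=\p\Omega(t)\subset\R^d$ moves by
volume-preserving mean curvature flow if its normal velocity $V$ and its mean
curvature $H$ are related by
\[
  V=-H+\lambda\quad\text{on }\Sigma(t),
\]
where $\lambda(t)$ is the average of $H$ over $\Sigma(t)$.
Classical solutions exist for a short time~\cite{Gage,EscherSimonett}.
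Distributional solutions, which make sense beyond singularities, have been
obtained from several approximation schemes, provided the energies
converge~\cite{MugnaiSeisSpadaro,LauxSwartz,LauxSimon}.

\medskip

Laux~\cite{Laux} proved that a distributional solution with the sharp
energy-dissipation inequality agrees with the classical solution while the
latter exists, and gave a quantitative stability estimate.
His proof adapts the relative entropy and the gradient-flow calibrations of
Fischer, Hensel, Laux and Simon~\cite{FHLS}.
Its central ingredient is an extension $B$ of the classical velocity whose
divergence vanishes on the interface. To find $B$, he solves a Neumann problem,
applies Schauder theory to the solution and again to its derivatives along an
adapted frame, and extends the result to $\R^d$.
The later constructions known to us also rely on elliptic theory.
Kroemer and Laux~\cite{KroemerLaux} solve a Poisson equation on the interface
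to obtain a different kind of calibration, suited to the nonlocal Allen--Cahn
equation. Poiatti~\cite{Poiatti}, who extends weak-strong uniqueness to
varifold solutions, solves a Stokes system in order to make $B$ normal on the
interface. For flat flows, consistency with the classical solution was proved
by other methods by Julin and Niinikoski~\cite{JulinNiinikoski}.

\medskip

The purpose of this note is to reprove both theorems of~\cite{Laux}, with
their original hypotheses and conclusions, using two observations.

The first is that no equation has to be solved. The divergence of $B$ is
prescribed only on the interface, where the normal derivative of $B$ is still
free. If $s$ is the signed distance to the classical solution, and if its
velocity $V^*$ and mean curvature $H^*$ are extended constantly along normals,
then
\begin{equation}\label{eq:introB}
  B=V^*(1-sH^*)\nabla s
\end{equation}
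has the required divergence. This field is normal, and it transports $s$
according to the exact law $\p_ts+B\cdot\nabla s=-V^*H^*s$. All transport
conditions on a calibration follow from this law by differentiation.

The second observation is that the relative entropy and the volume error
should be added before anything is estimated. In the resulting dissipation
functional, the weak velocity $V$ appears only in a product $-(V-p)(V-q)$,
which is at most $\frac14(p-q)^2$ whatever $V$ is. This one inequality replaces
the splitting of $B$ into normal and tangential parts, the three completions
of squares, and the absorption arguments of~\cite{Laux}.

\medskip

The framework is not ours. The two error functionals, their coercivity, the
ansatz for $\xi$ and $\vartheta$, and the antisymmetry
identity~\eqref{eq:zero2} come from~\cite{FHLS,Laux}. The idea of controlling
the Lagrange multiplier through $\nabla\cdot B$ is due to~\cite{Laux}.
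Corrections that are linear in $s$ appear in~\cite{FHLS}, where they serve to
match vector fields at triple junctions, and the transport equation for $s$ is
also differentiated in~\cite{KroemerLaux}. No result of these papers is used
below. Besides calculus, we need only basic properties of the signed distance,
Gauss' theorem, and Gronwall's inequality.

Section~\ref{sec:main} contains the definitions and statements.
Theorem~\ref{thm:cal} is proved in Section~\ref{sec:cal}, and
Theorem~\ref{thm:ws} in Section~\ref{sec:ws}.

The relations $a\lesssim b$ and $a=O(b)$ stand for $a\le Cb$ and
$|a|\le C|b|$. Here $C$ may depend on $d$, $T^*$, the flow $\Sigma^*$ and its
calibration, but not on $(x,t)$ or on the weak solution.
Our convention for Jacobians is $(\nabla B)_{ij}=\p_jB_i$.

\section{Main results}\label{sec:main}

The following three definitions are those of~\cite{Laux}. Bounds are
understood to be uniform in time, which is how they are used there.

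\begin{definition}\label{def:cal}
For $t\in[0,T^*]$, let $\Omega^*(t)\subset\R^d$ be a bounded open set whose
boundary is a closed $C^1$ hypersurface $\Sigma^*(t)$ with exterior unit normal
$\nu^*$. Set $\rho(x,t):=\dist(x,\Sigma^*(t))$.
A \emph{gradient-flow calibration} of $\Sigma^*$ consists of vector fields
$\xi,B$ and a function $\vartheta$ on $\R^d\times[0,T^*]$, and a function
$\lambda^*$ on $[0,T^*]$, with the following properties. We abbreviate
$D_t:=\p_t+B\cdot\nabla$, and $c$ is a positive constant.
\begin{enumerate}[(i)]
\item\label{it:reg} \emph{Regularity.}
  $\xi\in C^1_c(\R^d\times[0,T^*];\R^d)$; $\vartheta$ is bounded and Lipschitz;
  $B(\cdot,t)\in C^{1,1}(\R^d;\R^d)$ for every $t$, with $B$ and $\nabla B$
  bounded.
\item\label{it:div} \emph{Divergence.} $\nabla\cdot B=O(\rho)$.
\item\label{it:short} \emph{Extension of the normal.}
  $\xi=\nu^*$ on $\Sigma^*(t)$, and $|\xi|\le\max\{1-c\rho^2,0\}$.
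\item\label{it:transp} \emph{Transport.} For some bounded function $f$,
  \[
    D_t\vartheta=O(\rho),\qquad D_t|\xi|^2=O(\rho^2),\qquad
    D_t\xi+(\nabla B)^\transpose\xi-f\xi=O(\rho).
  \]
  The first relation is needed only for a.e.\ $t$ and a.e.\ $x$.
\item\label{it:law} \emph{Law of motion.}
  $B\cdot\xi+\nabla\cdot\xi-\lambda^*=O(\rho)$, and $\lambda^*(t)$ is the
  average of $\nabla\cdot\xi$ over $\Sigma^*(t)$.
\item\label{it:weight} \emph{Weight.}
  $\vartheta<0$ in $\Omega^*(t)$, $\vartheta>0$ outside
  $\overline{\Omega^*(t)}$, and $|\vartheta|\ge\min\{\rho,c\}$.
\end{enumerate}
A family $\Sigma^*$ that admits such a tuple is a \emph{calibrated flow}.
\end{definition}

No measurability of $B$ in time is assumed. The first theorem provides
calibrations for classical solutions.

\begin{theorem}[{\cite[Theorem 1]{Laux}}]\label{thm:cal}
Every regular solution in the sense of Definition~\ref{def:strong} is a
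calibrated flow.
\end{theorem}

\begin{definition}\label{def:strong}
An evolving hypersurface $\Sigma^*(t)=\p\Omega^*(t)$, $t\in[0,T^*]$, with all
$\Omega^*(t)$ contained in a fixed ball, is a \emph{regular solution} if
$\Sigma^*(t)$ is of class $C^{3,\alpha}$, its normal velocity $V^*$ is of class
$C^{2,\alpha}$, and
\begin{equation}\label{eq:VPMCF}
  V^*=-H^*+\lambda^*\quad\text{on }\Sigma^*(t),\qquad
  \lambda^*(t)=\frac1{\Hd(\Sigma^*(t))}\int_{\Sigma^*(t)}H^*\dL\Hd .
\end{equation}
\end{definition}

For $\chi(\cdot,t)\in BV(\R^d;\{0,1\})$, let $\mu_t:=|\nabla\chi(\cdot,t)|$ be
the surface measure, $E(t):=\mu_t(\R^d)$ the perimeter, and $\nu$ the exterior
unit normal. Gauss' theorem,
$\int\chi\,\nabla\cdot Y\dL x=\int Y\cdot\nu\dL\mu_t$, extends by approximation
to all bounded Lipschitz fields $Y$. Integrals without a domain are taken
over $\R^d$.

\begin{definition}\label{def:weak}
A measurable $\chi\colon\R^d\times[0,T^*)\to\{0,1\}$, with
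$\chi(\cdot,t)\in BV(\R^d)$ for $t=0$ and for a.e.\ $t$, is a
\emph{distributional solution} if there are a $\mu_t\dL t$-measurable function
$V$ and a measurable function $\lambda=\lambda(t)$ as follows. Test functions
and test fields are $C^1$ and bounded together with their first derivatives.
\begin{enumerate}[(i)]
\item \emph{Velocity.} For every test function $\phi$ and a.e.\ $T\in(0,T^*)$,
  \begin{equation}\label{eq:V}
    \Big[\int\chi\phi\dL x\Big]_0^T
    =\int_0^T\Big(\int\chi\,\p_t\phi\dL x+\int\phi V\dL\mu_t\Big)\dL t.
  \end{equation}
\item \emph{Law of motion.} For a.e.\ $t$ and every test field $X$,
  \begin{equation}\label{eq:law}
    \int\big(\nabla\cdot X-\nu\cdot\nabla X\,\nu
      +(V-\lambda)X\cdot\nu\big)\dL\mu_t=0.
  \end{equation}
\item \emph{Energy dissipation.} For a.e.\ $T\in(0,T^*)$,
  \begin{equation}\label{eq:EDI}
    E(T)+\int_0^T\!\!\int V^2\dL\mu_t\dL t\le E(0).
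  \end{equation}
\item \emph{Volume.} $\int\chi(x,t)\dL x=\int\chi(x,0)\dL x$ for a.e.\ $t$.
\item \emph{Multiplier.} $\|\lambda\|_{L^2(0,T)}\le C_\lambda(T)<\infty$ for
  every $T<T^*$.
\end{enumerate}
\end{definition}

Write $\chi^*(\cdot,t)$ for the indicator function of $\Omega^*(t)$. The
relative entropy and the volume error are
\[
  \E(t):=\int(1-\xi\cdot\nu)\dL\mu_t,\qquad
  \F(t):=\int|\chi-\chi^*|\,|\vartheta|\dL x=\int(\chi-\chi^*)\vartheta\dL x .
\]
The second theorem controls their growth. It applies to every calibration, not
only to the one constructed in Section~\ref{sec:cal}.

\begin{theorem}[{\cite[Theorem 2]{Laux}}]\label{thm:ws}
Let $\Sigma^*$ be a calibrated flow. There is a constant $C<\infty$ such that
every distributional solution $\chi$ satisfies
\begin{equation}\label{eq:stab}
  \E(t)+\F(t)\le e^{C\sqrt T(1+C_\lambda(T))}\big(\E(0)+\F(0)\big)
\end{equation}
for a.e.\ $t\in(0,T^*)$ and all $T\in[t,T^*)$.
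If $\chi(\cdot,0)=\chi^*(\cdot,0)$ a.e., then $\chi=\chi^*$ a.e.\ in
$\R^d\times(0,T^*)$.
\end{theorem}

Together, the two theorems give weak-strong uniqueness.

\begin{corollary}
A distributional solution with the same initial set as a regular solution
coincides with it for as long as the regular solution exists.
\end{corollary}

\section{Construction of an explicit gradient-flow calibration}\label{sec:cal}

Formula~\eqref{eq:introB} can be read off from the case of spheres.

\begin{expl}
Let $\Omega^*(t)$ be a finite union of balls with disjoint closures, and
consider one of them, of radius $R$ and centered at the origin. The radial
divergence-free extension of its velocity is
\[
  V^*\Big(\frac R{|x|}\Big)^{d-1}\frac x{|x|}
  =V^*\Big(1-s\,\frac{d-1}R+O(s^2)\Big)\nabla s,\qquad s=|x|-R.
\]
The term $O(s^2)$ does not affect the divergence on the sphere. Dropping it
gives~\eqref{eq:introB}.
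\end{expl}

\begin{proof}[Proof of Theorem~\ref{thm:cal}]
Let $s(\cdot,t)$ be the signed distance to $\Sigma^*(t)$, negative in
$\Omega^*(t)$, so that $\rho=|s|$. We recall its standard
properties, see~\cite[Section 14.6]{GilbargTrudinger} and~\cite{Ambrosio}.
For some $\delta>0$, the function $s$ is $C^1$ on
$\U:=\{(x,t):|s(x,t)|<2\delta\}$ and has bounded spatial derivatives up to
order three there. The nearest point of $\Sigma^*(t)$ is $P=x-s\nabla s$, and
with $v(x,t):=V^*(P(x,t),t)$ we have
\[
  |\nabla s|=1,\quad \p_ts=-v\quad\text{in }\U,\qquad\quad
  \nabla s=\nu^*,\quad\Delta s=H^*\quad\text{on }\Sigma^*(t).
\]

\emph{Step 1: The formulas.}
Let $\zeta(z):=\max\{1-z^2/\delta^2,0\}^2$. This is a $C^{1,1}$ function with
$\zeta(0)=1$ and $\zeta'(z)=O(z)$. Let $\tau$ be smooth, odd and
non-decreasing, equal to the identity on $[0,\delta/2]$ and constant on
$[\delta,\infty)$. Let $\eta\in C_c^\infty((-2\delta,2\delta))$ equal $1$ on
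$[-\delta,\delta]$. Take $\lambda^*$ from~\eqref{eq:VPMCF} and define
\[
  \xi:=\zeta(s)\nabla s,\qquad\vartheta:=\tau(s),\qquad
  B:=\eta(s)\,(v+ks)\nabla s,\quad\text{where }k:=v(v-\lambda^*),
\]
with $\xi=B=0$ outside $\U$. By~\eqref{eq:VPMCF}, $k=-(V^*H^*)\circ P$.

\emph{Step 2: Checking Definition~\ref{def:cal}.}
The functions $\nabla s$ and $P$, and hence $v$, $k$ and $B$, have bounded
spatial derivatives up to order two. In particular $\nabla^2s$ and $\nabla v$
are locally uniform limits of difference quotients, so they are continuous in
$(x,t)$. As $\p_t\nabla s=-\nabla v$, we get $\nabla s\in C^1(\U)$.
This proves~(\ref{it:reg}). Conditions~(\ref{it:short}) and~(\ref{it:weight})
hold by the choice of $\zeta$ and $\tau$.

On $\Sigma^*(t)$ we have $\nabla\cdot\xi=\zeta'(s)+\zeta(s)\Delta s=H^*$, so
$\lambda^*$ is the required average. Since $v$ is constant along normals, on
$\Sigma^*(t)$ we also have
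\begin{align*}
  \nabla\cdot B&=\nabla s\cdot\nabla v+k+v\Delta s=0-V^*H^*+V^*H^*=0,\\
  B\cdot\xi+\nabla\cdot\xi-\lambda^*&=V^*+H^*-\lambda^*=0.
\end{align*}
Both left-hand sides are Lipschitz on $\R^d$, uniformly in $t$, and are
therefore $O(\rho)$. This proves~(\ref{it:div}) and~(\ref{it:law}).

Where $|s|\ge\delta$, the three left-hand sides in~(\ref{it:transp}) vanish.
Where $|s|<\delta$, we have
\[
  D_ts=-v+(v+ks)=ks,
\]
and the gradient of this identity reads
$D_t\nabla s+(\nabla B)^\transpose\nabla s=k\nabla s+s\nabla k$. Hence
\begin{align*}
  D_t\vartheta&=\tau'(s)\,ks=O(s),\\
  D_t|\xi|^2&=2\zeta(s)\zeta'(s)\,ks=O(s^2),\\
  D_t\xi+(\nabla B)^\transpose\xi-k\xi&=s\,\nabla\big(k\zeta(s)\big)=O(s).
\end{align*}
Thus~(\ref{it:transp}) holds with $f:=k$ in $\U$ and $f:=0$ elsewhere.
\end{proof}

\section{Relative entropy estimate and uniqueness}\label{sec:ws}

From now on, $(\xi,B,\vartheta,\lambda^*)$ is an arbitrary calibration.
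By~(\ref{it:weight}) and continuity, $\vartheta$ vanishes on $\Sigma^*(t)$.
The left-hand sides in~(\ref{it:div}), (\ref{it:transp}) and~(\ref{it:law})
are bounded, and $|\vartheta|\ge\min\{\rho,c\}$. These conditions therefore
remain true with $\vartheta$ in place of $\rho$, and we use them in this form.
We need the following pointwise coercivity.

\begin{lemma}\label{lem:coerc}
For a unit vector $\nu$, set $e:=1-\xi\cdot\nu$ and $w:=\nu-\xi$. Then
\[
  |w|^2+\vartheta^2+|w\cdot\xi|\lesssim e .
\]
\end{lemma}

\begin{proof}
We have $2e=|w|^2+(1-|\xi|^2)$. By~(\ref{it:short}),
$1-|\xi|^2\ge\min\{c\rho^2,1\}\gtrsim\vartheta^2$, since $\vartheta$ is
bounded, Lipschitz, and zero on $\Sigma^*(t)$. Finally, $w\cdot\xi=e-|w|^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ws}]
Put $\G:=\E+\F$ and $g:=\nabla\cdot\xi-\vartheta$. By Gauss' theorem,
\begin{equation}\label{eq:G}
  \G=E-\int\chi g\dL x-\int\chi^*\vartheta\dL x .
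\end{equation}

\emph{Step 1: Evolution of the total error.}
For a.e.\ $T$, the choice $\phi=g$ in~\eqref{eq:V} gives
\[
  \Big[\int\chi g\dL x\Big]_0^T
  =\int_0^T\Big(\int(gV+\nu\cdot\p_t\xi)\dL\mu_t
    -\int\chi\,\p_t\vartheta\dL x\Big)\dL t .
\]
To justify this choice, extend $\xi$ and $\vartheta$ constantly in time outside
$[0,T^*]$ and mollify them in $(x,t)$. For the mollifications, the formula
follows from~\eqref{eq:V} and Gauss' theorem. Along a sequence, the
approximations of $g$ and $\p_t\xi$ converge everywhere in
$\R^d\times(0,T^*)$, and those of $\p_t\vartheta$ almost everywhere, all
boundedly. Dominated convergence applies because volume and perimeter are
bounded and $V\in L^2(\mu_t\dL t)$.

The last integrand in~\eqref{eq:G} is $\chi^*\vartheta=\min\{\vartheta,0\}$.
It is Lipschitz with compact support, and its time derivative is
$\chi^*\p_t\vartheta$ almost everywhere. Moreover, \eqref{eq:V} with $\phi=1$
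and the conservation of volume show that $\int V\dL\mu_t=0$ for a.e.\ $t$, so
we may replace $gV$ by $(g-\lambda^*)V$. With~\eqref{eq:EDI}, we obtain
$\G(T)\le\G(0)+\int_0^T\D\dL t$ for a.e.\ $T$, where
\begin{equation}\label{eq:D}
  \D:=-\int\big((V+g-\lambda^*)V+\nu\cdot\p_t\xi\big)\dL\mu_t
      +\int(\chi-\chi^*)\p_t\vartheta\dL x .
\end{equation}

\emph{Step 2: Factorization.}
Fix $t$ outside a suitable null set. We have the three identities
\begin{align}
  0&=\int\big((V-\lambda)B\cdot\nu+\nabla\cdot B
      -\nu\cdot\nabla B\,\nu\big)\dL\mu_t,\label{eq:zero1}\\
  0&=\int\big((\nabla\cdot\xi)B+\nabla B\,\xi-(\nabla\cdot B)\xi
      -(B\cdot\nabla)\xi\big)\cdot\nu\dL\mu_t,\label{eq:zero2}\\
  0&=\int(\lambda-\lambda^*-\vartheta)B\cdot\nu\dL\mu_t
      +\int(\chi-\chi^*)\,\nabla\cdot\big((\vartheta+\lambda^*-\lambda)B\big)\dL x.
      \label{eq:zero3}
\end{align}
The first is~\eqref{eq:law} with $X=B(\cdot,t)$.
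The right-hand side of the second is $\sum_{i,j}\int\nu_i\,\p_jA_{ij}\dL\mu_t$
for the antisymmetric $C^1_c$ matrix field $A_{ij}=B_i\xi_j-\xi_iB_j$. For
smooth antisymmetric $A$, this expression equals
$\sum_{i,j}\int\chi\,\p_i\p_jA_{ij}\dL x=0$, and mollification gives the $C^1$
case. The third is Gauss' theorem for $\chi$ and for $\chi^*$. There is no
contribution from $\Sigma^*(t)$, because $\vartheta=0$ there and,
by~(\ref{it:short}) and~(\ref{it:law}),
\[
  \int_{\Sigma^*(t)}B\cdot\nu^*\dL\Hd
  =\int_{\Sigma^*(t)}(\lambda^*-\nabla\cdot\xi)\dL\Hd=0 .
\]

Now add \eqref{eq:zero1}--\eqref{eq:zero3} to~\eqref{eq:D}. The coefficients
of $B\cdot\nu$ sum to
\[
  (V-\lambda)+\nabla\cdot\xi+(\lambda-\lambda^*-\vartheta)=V+g-\lambda^*,
\]
which is the factor already present in~\eqref{eq:D}. Therefore
\begin{equation}\label{eq:key}
\begin{split}
  \D={}&-\int(V+g-\lambda^*)(V-B\cdot\nu)\dL\mu_t+\int Q\dL\mu_t\\
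       &+\int(\chi-\chi^*)\big(D_t\vartheta
         +(\vartheta+\lambda^*-\lambda)\nabla\cdot B\big)\dL x,
\end{split}
\end{equation}
where, in the notation of Lemma~\ref{lem:coerc},
\[
  Q:=e\,\nabla\cdot B-\nu\cdot\nabla B\,w-\nu\cdot D_t\xi .
\]

\emph{Step 3: Estimate and conclusion.}
We bound the three integrands in~\eqref{eq:key} pointwise. For the first, the
inequality $-ab\le\frac14(a-b)^2$ eliminates $V$. By~(\ref{it:law}) and
Lemma~\ref{lem:coerc},
\begin{align*}
  -(V+g-\lambda^*)(V-B\cdot\nu)
  &\le\tfrac14\big((B\cdot\xi+\nabla\cdot\xi-\lambda^*)
     +B\cdot w-\vartheta\big)^2\\
  &\lesssim\vartheta^2+|w|^2\lesssim e .
\end{align*}
In the second we substitute $\nu=w+\xi$. By~(\ref{it:transp}) and
Lemma~\ref{lem:coerc},
\begin{align*}
  Q&=e\,\nabla\cdot B-w\cdot\nabla B\,w
     -w\cdot\big(D_t\xi+(\nabla B)^\transpose\xi\big)-\tfrac12D_t|\xi|^2\\
   &\lesssim e+|w|^2+|w\cdot\xi|+|w||\vartheta|+\vartheta^2\lesssim e .
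\end{align*}
The third is at most $C(1+|\lambda|)\,|\chi-\chi^*|\,|\vartheta|$
by~(\ref{it:div}) and~(\ref{it:transp}), as $\vartheta$ and $\lambda^*$ are
bounded. Hence $\D\lesssim(1+|\lambda|)\G$ at almost every time, and Step~1
yields
\[
  \G(T)\le\G(0)+C\int_0^T(1+|\lambda|)\,\G\dL t
  \qquad\text{for a.e.\ }T\in(0,T^*).
\]
Since $\G$ is essentially bounded, Gronwall's inequality gives
\[
  \G(t)\le\G(0)\exp\Big(C\int_0^t(1+|\lambda(t')|)\dL t'\Big)
  \qquad\text{for a.e.\ }t\in(0,T^*).
\]
For $t\le T<T^*$, the integral is at most $\sqrt T(\sqrt{T^*}+C_\lambda(T))$
by the Cauchy--Schwarz inequality. This proves~\eqref{eq:stab}.

If $\chi(\cdot,0)=\chi^*(\cdot,0)$ a.e., then $\F(0)=0$, and $\E(0)=0$ because
$\xi=\nu^*$ on $\Sigma^*(0)$. So $\F(t)=0$ for a.e.\ $t$. As
$\vartheta(\cdot,t)$ vanishes only on the null set $\Sigma^*(t)$, it follows
that $\chi=\chi^*$ almost everywhere.
\end{proof}

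\end{document}
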